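\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{Classification of Two-Phase Complexiton Solutions of the KdV and Coupled KdV Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ansatz of the double-sub equation method is replaced by an arbitrary rational function. All resulting solutions of the Korteweg-de Vries (KdV) equation are determined when one auxiliary function is exponential and the other is exponential or elliptic. Apart from solutions periodic in $x$, they contain at most four solitons, whatever the degree of the ansatz. For two exponentials this bound is sharp, and it is attained only when the ratios of the wave numbers lie in $\Q(\sqrt3)$. Non-singular three-soliton complexitons of the coupled KdV equation are also given.
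\end{abstract}

\section{Introduction}

The Korteweg-de Vries (KdV) equation with any nonzero coefficients can be scaled to
\begin{equation}\label{KdV}
u_t+6uu_x+u_{xxx}=0.
\end{equation}
Its complex solutions $u=U+iV$ are the real solutions of the coupled KdV equation
\begin{equation}\label{cKdV}
U_t+6UU_x-6VV_x+U_{xxx}=0,\qquad V_t+6(UV)_x+V_{xxx}=0.
\end{equation}
Complexitons of (\ref{KdV}), which mix trigonometric and hyperbolic functions, were studied by Ma \cite{Ma}. Non-singular complexitons of (\ref{cKdV}) were found in \cite{Hu,YM}.

The double-sub equation method \cite{CYM} seeks solutions built from two functions $F(\xi)$ and $G(\eta)$, where $\xi=x-c_1t$, $\eta=x-c_2t$, $c_1\ne c_2$, and
\begin{equation}\label{sub}
F'^2=\alpha_1+\beta_1F^2+\gamma_1F^4,\qquad G'^2=\alpha_2+\beta_2G^2+\gamma_2G^4.
\end{equation}
Its original aim was to combine an elliptic function with an elementary one, but the solutions in \cite{CYM} turned out to be constants \cite{LLS}. Pekcan \cite{Pek} obtained true two-phase solutions from the ansatz
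\begin{equation}\label{ans}
u=a_0+\frac{\kappa_1+a_1F+a_2G}{D}+\frac{\kappa_2+a_3F^2+a_4FG+a_5G^2}{D^2},
\end{equation}
with $D=\mu_0+\mu_1F'+\mu_2G'$. She stated that such solutions exist exactly when $\gamma_1=\gamma_2=0$. Her list of them consists of four families, with $\beta_1/\beta_2=-7,-3,-1,-1/3$ in our normalization.

\noindent In this paper $u$ is any rational function of $F,F',G,G'$. We prove the following.
\begin{enumerate}
\item With two exponentials of incommensurable wave numbers, $u$ contains at most four solitons. We describe all cases with three and with four, and show that there are infinitely many of the latter. With $r$ exponentials the bound is $(3^r-1)/2$.
\item With one elliptic function and one exponential, the two-phase solutions consist of at most four solitons on a cnoidal wave. They are attached to torsion points of the elliptic curve. So the restriction $\gamma_1=\gamma_2=0$ disappears once the ansatz is widened.
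\item The four families of \cite{Pek} are members of one family in which $\beta_1/\beta_2$ is a free parameter.
\end{enumerate}

\noindent The soliton formulas that we use are known. On a constant background they are due to Hirota \cite{Hir}. On a cnoidal background they go back to Kuznetsov and Mikhailov \cite{KM}, and we use the form given by Li and Zhang \cite{LZ}. Summing series of exponentials into solitons is also classical \cite{Ros,HT}. Weikard \cite{Wei} characterized the simply periodic finite-gap potentials, and Krichever and Shiota \cite{KS} proved that abelian solutions of the KP equation are algebro-geometric. These works do not say how many solitons two phases can carry. To our knowledge, the bounds and the arithmetic description of the possible wave numbers are new. The bound in the elliptic case adapts an argument of Bergweiler and Eremenko \cite{BE}, who follow Khavinson and \'Swi\c{a}tek \cite{KhS}.

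Section 2 contains the classification. Section 3 treats the coupled KdV equation and the asymptotic behaviors of the solutions.

\section{The General Rational Ansatz}

A nonconstant solution $F$ of (\ref{sub}) is elliptic, or rational in an exponential $e^{\kappa\xi}$, or rational in $\xi$. We leave the last, degenerate, case aside. All constants may be complex.

We use two standard facts. First, at a generic point of a curve of poles $x=x_0(t)$, a solution of (\ref{KdV}) satisfies \cite{WTC}
\begin{equation}\label{pole}
u=-2\,(x-x_0(t))^{-2}+O(1).
\end{equation}
Second, let $k_j\ne0$, $k_i\ne\pm k_j$ and $\theta_j=k_jx-(k_j^3+6ck_j)t$. Then \cite{Hir}
\begin{equation}\label{Hir}
u=c+2\partial_x^2\log\tau,\qquad
\tau=\sum_{S\subset\{1,\dots,N\}}\ \prod_{j\in S}\varepsilon_je^{\theta_j}
\prod_{\substack{i,j\in S\\ i<j}}\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2
\end{equation}
solves (\ref{KdV}). If all $\varepsilon_j\neq0$ we call it an $N$-soliton solution. The sign of each $k_j$ can be changed by adjusting the constants $\varepsilon_i$.

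\subsection{Solutions depending on exponentials only}

A \emph{phase} is a linear form $\theta=kx+\omega t$, and $k$ is its \emph{wave number}. For a finitely generated group $\Lambda$ of phases, let $E_\Lambda$ be the field generated by the $e^\theta$, $\theta\in\Lambda$.

\begin{thm}\label{T1}
Let $\Lambda$ have rank $r$, and let $u\in E_\Lambda$ be a nonconstant solution of (\ref{KdV}).

\noindent {\rm (a)} If no nonzero phase of $\Lambda$ has wave number zero, then $u$ is an $N$-soliton solution with all $\theta_j\in\Lambda$, and
\[ N\le (3^r-1)/2 .\]

\noindent {\rm (b)} If $r=2$ and the wave numbers of $\Lambda$ form a group $\kappa\Z\ne0$, then $u$ is an $N$-soliton solution with all $\theta_j\in\Lambda$. It has the period $2\pi i/\kappa$ in $x$, and every $N$ occurs for a suitable $\Lambda$.
\end{thm}

\noindent If $F$ and $G$ are both rational in exponentials, then $r=2$. We are in case (b) if the two wave numbers have a rational ratio. Otherwise we are in case (a), and $N\le4$. The count rests on the following lemma.

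\begin{lem}\label{L1}
Let $W\subset\C$ be a $\Q$-vector space of dimension $r$, and let $\phi:W\to\C$ be $\Q$-linear. Then $k^3=\phi(k)$ has at most $3^r$ solutions in $W$.
\end{lem}

\begin{proof}
Take a basis $w_1,\dots,w_r$ of $W$. The vectors $(\sigma w_1,\dots,\sigma w_r)$, with $\sigma\in\mathrm{Aut}(\C)$, span a subspace of $\C^r$ that is invariant under $\mathrm{Aut}(\C)$. Its reduced echelon basis is therefore rational. Since the $w_j$ satisfy no rational relation, the subspace is $\C^r$. So there are $\sigma_1,\dots,\sigma_r$ with $\det(\sigma_iw_j)\ne0$.

For $k=\sum n_jw_j$, the numbers $X_i=\sigma_i(k)$ are independent linear forms in the $n_j$. Applying $\sigma_i$ to the equation gives $X_i^3=l_i(X_1,\dots,X_r)$ with fixed linear forms $l_i$. The quotient of $\C[X_1,\dots,X_r]$ by these relations is spanned by the $3^r$ monomials with exponents at most $2$. Hence there are at most $3^r$ solutions.
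\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) Fix an injective homomorphism $\deg:\Lambda\to\mathbb R$. Expand $u=\sum u_\theta e^\theta$ by increasing degree; there are finitely many terms below any given degree. If the lowest term had negative degree, the term $6ku_\theta^2e^{2\theta}$ of $6uu_x$ could not cancel. So $u$ is a constant $c$ plus terms of positive degree.

Call $\theta=kx+\omega t\in\Lambda$ \emph{resonant} if $\deg\theta>0$ and $\omega+6ck+k^3=0$. The number $-\omega-6ck$ is an additive function of $k$, and the nonzero solutions come in pairs $\pm\theta$. By Lemma \ref{L1} the resonant phases are $\theta_1,\dots,\theta_M$ with $M\le(3^r-1)/2$. Order them by degree. Their wave numbers satisfy $k_i\neq\pm k_j$.

Let $\tilde u$ be the solution (\ref{Hir}) with these phases. Its coefficient of $e^{\theta_j}$ is $2k_j^2\varepsilon_j$ plus a polynomial in $\varepsilon_1,\dots,\varepsilon_{j-1}$. So we can choose the $\varepsilon_j$, possibly zero, so that $v=u-\tilde u$ has no resonant term. Now
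\[ v_t+3\big((u+\tilde u)v\big)_x+v_{xxx}=0, \]
so the lowest term of $v$ would have to be resonant. Hence $v=0$.

(b) Here $u$ is rational in $X=e^{\kappa x}$, with coefficients meromorphic in $t$. As in (a), the term $6uu_x$ excludes poles at $X=0$ and $X=\infty$. Write $u=\sum_{n\ge0}v_n(t)X^n$. Then $v_0=c$ is constant, and for $n\geq1$
\begin{equation}\label{tri}
\dot v_n+(n^3\kappa^3+6cn\kappa)v_n=-3n\kappa\sum_{0<m<n}v_mv_{n-m}.
\end{equation}
By (\ref{pole}) and Liouville's theorem, for generic $t$ we have
\[ u=c+2\partial_x^2\log P,\qquad P=\prod_{j=1}^d\big(1-X/X_j(t)\big), \]
where the $X_j$ are the poles.

Let $\tau$ be the formal series (\ref{Hir}) with $k_n=n\kappa$ for all $n\ge1$. Choose the $\varepsilon_n$ successively so that the resulting formal solution agrees with $u$ at one generic time. By (\ref{tri}) it agrees for all times, so $\tau=P$. The coefficient of $X^n$ in $\tau$ is a sum over the sets $S$ with $\sum_{m\in S}m=n$. We have $\sum_{m\in S}m^3<n^3$ unless $S=\{n\}$. So the term $\varepsilon_ne^{\theta_n}$ cannot cancel, and $\varepsilon_n=0$ for $n>d$.

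Each term of $P$ is a polynomial in the $v_mX^m\in E_\Lambda$. A finite sum of exponentials that lies in $E_\Lambda$ has all its exponents in $\Lambda$, as one sees by clearing the denominator and separating the cosets of $\Lambda$. Hence $\theta_n\in\Lambda$ whenever $\varepsilon_n\ne0$.

Finally, for $k_j=j\kappa$ and any $N$, all $\theta_j$ lie in the group spanned by $\kappa(x-6ct)$ and $\kappa^3t$.
\end{proof}

\subsection{Solutions with three and four solitons}

We now determine the wave numbers in case (a) for $r=2$. Call $k_1,\dots,k_N$, with $k_j\neq0$ and $k_i\neq\pm k_j$, \emph{admissible} if they span a two-dimensional $\Q$-space $W$ and $k_j^3=\phi(k_j)$ for some $\Q$-linear $\phi:W\to\C$.

If $N\ge2$, the wave numbers in case (a) are admissible, with $\phi(k)=-\omega-6ck$. Conversely, for an admissible set the phases $\theta_j$ span a group of rank two as in (a), for every $c$. Admissibility is preserved by changes of sign and by a common factor.

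\begin{thm}\label{T2}
Up to order, signs and a common factor, the admissible sets are the following.

\noindent {\rm (i)} $N=2$: the numbers $1,\rho$ with $\rho\in\C\setminus\Q$.

\noindent {\rm (ii)} $N=3$: the numbers $1,\rho,m+n\rho$, where $m,n$ are nonzero rationals, $\rho\notin\Q$, and $(m+n\rho)^3=m+n\rho^3$.

\noindent {\rm (iii)} $N=4$: the numbers
\begin{equation}\label{four}
k_j=\sin\vartheta_j+\sqrt3\cos\vartheta_j\quad(j=1,2,3),\qquad k_4=h.
\end{equation}
Here $\vartheta_1+\vartheta_2+\vartheta_3=\pi$, all $\sin\vartheta_j$ and $\cos\vartheta_j$ are rational, the $\tan\vartheta_j$ are finite and distinct, and $h$ is a nonzero rational number with
\begin{equation}\label{h}
h^2=1-8\cos\vartheta_1\cos\vartheta_2\cos\vartheta_3 .
\end{equation}
There are infinitely many inequivalent sets of type {\rm (iii)}, and none with $N\geq5$.
\end{thm}

\begin{proof}
Lemma \ref{L1} gives $N\le4$. If $k_j=qk_i$ with $q\in\Q$, then $q^3=q$, which is excluded for $i\neq j$. So no two wave numbers have a rational ratio. Normalizing $k_1=1$ and $k_2=\rho$ gives (i) and (ii). Let $N=4$.

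\medskip\noindent\textbf{Step 1. The space $W$ is a real quadratic field.}
Write $k_3=m+n\rho$ and $k_4=m'+n'\rho$. Then
\[ (n^3-n)\rho^3+3mn^2\rho^2+3m^2n\rho+m^3-m=0, \]
and the same holds with $m',n'$. These two polynomials are not proportional, because $m/n\ne m'/n'$. So $\rho$ has degree two, and $W=\Q(\sqrt d)$ with $d$ squarefree.

In Steps 1 and 2 a bar denotes conjugation in this field. Since $\phi$ maps $W$ to itself, $\phi(k)=Ak+B\bar k$ with $A,B\in W$. We have $B\ne0$, since otherwise all $k_j^2$ would be equal. The four numbers $s_j=\bar k_j/k_j$ are distinct, and $k_j^2=A+Bs_j$. Conjugation gives $s_j^2k_j^2=\bar A+\bar B/s_j$. So the $s_j$ are the roots of
\[ Bs^4+As^3-\bar As-\bar B=0. \]
It follows that
\begin{equation}\label{key}
\sum_{i<j}s_is_j=0,\qquad k_j^2=-B\sum_{i\ne j}s_i .
\end{equation}
Hence $\sum_jk_j\bar k_j=\sum_js_jk_j^2=0$. This is impossible in an imaginary quadratic field, so $d>1$.

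\medskip\noindent\textbf{Step 2. We have $d=3$.}
Suppose that a prime $p\ne3$ divides $d$. Let $v$ be the valuation of $W$ above $p$ with $v(\sqrt d)=1$, and let $\mathfrak p$ be its maximal ideal. For $k=y+z\sqrt d$ with $y,z\in\Q$, the first summand has even valuation and the second has odd valuation, unless they vanish. Since $\bar k/k-1=-2z\sqrt d/k$ and $\bar k/k+1=2y/k$, we get
\[ s_j\equiv(-1)^{v(k_j)}\pmod{2\mathfrak p}. \]
A sum of three $s_i$ is thus congruent to $\pm1$ or $\pm3$, so it is a unit. By the second relation in (\ref{key}), all $v(k_j)$ are equal. The first relation then gives $6\equiv0\pmod{2\mathfrak p}$, that is, $3\in\mathfrak p$. This contradiction proves $d=3$.

\medskip\noindent\textbf{Step 3. The parametrization.}
Divide by a common factor so that $k_4=h\in\Q$. For $j\le3$ write $k_j=y_j+\sqrt3z_j$, where $y_j,z_j\in\Q$ and $z_j\neq0$. We have $\phi(1)=h^2$. Put $\phi(\sqrt3)=\mu+\nu\sqrt3$. Then $k_j^3=\phi(k_j)$ reads
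\begin{equation}\label{yz}
y_j^2+z_j^2=\nu/3=:R^2,\qquad y_j^3+9y_jz_j^2=h^2y_j+\mu z_j .
\end{equation}
With $H=h^2/R^2$ and $M=\mu/R^2$, the three distinct numbers $m_j=y_j/z_j$ are the roots of
\begin{equation}\label{cubic}
(1-H)m^3-Mm^2+(9-H)m-M=0 .
\end{equation}
So $H\ne1$, and the elementary symmetric functions of the $m_j$ satisfy $e_1=e_3$ and $1-e_2=-8/(1-H)$. Therefore
\[ \prod_{j=1}^3(z_j+iy_j)=z_1z_2z_3\big(1-e_2+i(e_1-e_3)\big)=-\frac{8z_1z_2z_3}{1-H}. \]
This number is rational and has modulus $R^3$. As $R^2$ is rational, so is $R$. Scale to $R=1$, and change the sign of $k_1$ if necessary, so that the product is $-1$. Writing $z_j+iy_j=e^{i\vartheta_j}$, we obtain (\ref{four}) and (\ref{h}).

Conversely, the data in (iii) give $e_1=e_3$ and $1-e_2=-8/(1-h^2)$. So (\ref{cubic}) and (\ref{yz}) hold with $\nu=3$ and $\mu=(1-h^2)e_1$.

\medskip\noindent\textbf{Step 4. An infinite family.}
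Let $(a,b)=(\cos\vartheta_3,\sin\vartheta_3)$ be a rational point of the unit circle with $b\neq0$. Put $w=a(2b^2-1)/b$ and
\[ \cos\vartheta_1=\frac{2w}{1+w^2},\qquad \sin\vartheta_1=\frac{1-w^2}{1+w^2},\qquad h=1-\frac{8abw}{1+w^2}. \]
With $\cos\vartheta_2=b\sin\vartheta_1-a\cos\vartheta_1$ we find
\[ (1+w^2)^2\Big(1-8\prod_j\cos\vartheta_j-h^2\Big)=32aw^2\big(bw+a(1-2b^2)\big)=0 . \]
For $(a,b)=(4/5,3/5)$, multiplication by $32045$ gives the wave numbers
\begin{equation}\label{ex}
24205-21000\sqrt3,\quad 6764+31323\sqrt3,\quad 19227+25636\sqrt3,\quad 72365 .
\end{equation}
Here the inequalities required in (iii) hold. They say that certain rational functions on the circle do not vanish, so they hold at all but finitely many rational points. The ratio $k_3/k_4$ determines $b/a$, so we obtain infinitely many inequivalent sets.
\end{proof}

\noindent With positive $\varepsilon_j$ and real $c$, the numbers (\ref{ex}), taken with positive signs, give a real and regular four-soliton solution that is rational in only two exponentials.

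Condition (\ref{h}) has a geometric meaning. If the $\vartheta_j$ are the angles of a triangle, then $|h|$ is the distance from the circumcenter to the orthocenter, divided by the circumradius. So every scalene, non-right triangle with rational sides and area, in which this distance is rational, gives such a solution. The triangle for (\ref{ex}) has sides $24205$, $6764$, $19227$.

\subsection{Solutions depending on an elliptic function and an exponential}

Let $F$ be elliptic and let $G$ be rational in an exponential. The Galilean transformation $u=c_1/6+\tilde u(x-c_1t,t)$ reduces $c_1$ to zero. Then $u$ is a rational function of
\[ Y=e^{\kappa x+\omega t},\qquad \kappa\omega\ne0, \]
whose coefficients are elliptic functions of $x$ with a common period lattice $\Gamma_0$.

Let $\wp,\zeta,\sigma$ be the Weierstrass functions of a lattice $\Gamma$. Let $b_j\in\C/\Gamma$ satisfy $2b_j\ne0$ and $b_i\ne\pm b_j$. By \cite[Section 3.1]{LZ}, with the time rescaled, $u=-2\wp(x)+2\partial_x^2\log\tau$ solves (\ref{KdV}) for
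\begin{equation}\label{ell}
\tau=\sum_{S}\frac{\sigma(x+2\sum_{j\in S}b_j)}{\sigma(x)}
\prod_{j\in S}\varepsilon_je^{-2\zeta(b_j)x-4\wp'(b_j)t}
\prod_{\substack{i,j\in S\\ i<j}}\frac{\sigma^2(b_i-b_j)}{\sigma^2(b_i+b_j)} .
\end{equation}
By Legendre's relation, $\zeta(x+\gamma)=\zeta(x)+A\gamma+B\bar\gamma$ for $\gamma\in\Gamma$, where $A$ is a constant and $B=\pi/\mathrm{area}(\C/\Gamma)$. Hecke's function
\[ Z(b)=\zeta(b)-Ab-B\bar b \]
is odd and $\Gamma$-periodic.

\begin{thm}\label{T3}
Let $u$ be a solution of the above kind that is not a function of $x$ alone or of $Y$ alone. After a translation of $x$, it is given by (\ref{ell}) with
\[ 1\le N\le4 .\]
The $b_j$ are torsion points of $\C/\Gamma$, and
\begin{equation}\label{res}
Z(b_j)=-n_j\kappa/2,\qquad \wp'(b_j)=-n_j\omega/4
\end{equation}
with positive integers $n_j$. Conversely, torsion points satisfying (\ref{res}) give a solution of this kind for a suitable $\Gamma_0$.
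\end{thm}

We need two lemmas. The first adapts \cite{BE}, where the zeros of $Z$ itself are counted.

\begin{lem}\label{L2}
For $\mu\ne0$, the function $K=Z-\mu\wp'$ has at most $11$ zeros on $\C/\Gamma$.
\end{lem}

\begin{proof}
Write $K=f-B\bar b$ with $f=\zeta-Ab-\mu\wp'$. The zeros of $K$ are the fixed points of the anti-meromorphic map $g=\bar f/B$, which satisfies $g(b+\gamma)=g(b)+\gamma$. Since $f'$ is elliptic of order four, $g$ has at most four critical points modulo $\Gamma$.

The difference $g(b)-b$ is bounded outside small discs around the poles. Hence $g$ has no finite asymptotic value, and it is a covering over the complement of its critical values. As $g$ is not injective, the holomorphic map $g\circ g$ is not the identity. So the zeros of $K$ are isolated, and there are finitely many.

At a fixed point $b_0$, the multiplier of $g\circ g$ is $\lambda=|f'(b_0)|^2/B^2$. Suppose $\lambda\le1$. We recall Fatou's argument that the orbit of a critical point converges to $b_0$. This is clear if $\lambda=0$. Otherwise $g\circ g$ is conjugate to $z\mapsto\lambda z$ on a disc, or to $z\mapsto z+1$ on a half-plane that corresponds to a petal at $b_0$. If no critical orbit converged to $b_0$, repeated lifting through $g$ would extend the inverse of the conjugacy to a nonconstant entire function. The orbits of its values would converge to $b_0$, so it would omit $\Gamma$. This contradicts Picard's theorem. Thus at most four zeros of $K$ on the torus have $\lambda\le1$.

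Since $K\sim2\mu b^{-3}$ at its only pole, the indices of its zeros add up to $3$. A zero with $\lambda>1$ has index $1$. Every zero has index at least $-1$, because the differential of $K$ has rank at least one. So at most $3+4=7$ zeros have $\lambda>1$.
\end{proof}

The second lemma uses the squared Lam\'e functions
\[ w_b(x,t)=\frac{\sigma^2(x+b)}{\sigma^2(x)\sigma^2(b)}\,e^{-2\zeta(b)x-4\wp'(b)t}. \]
They are squared eigenfunctions of the Lax pair of $u_0=-2\wp(x)$, so
\begin{equation}\label{sq}
w_b'''+6u_0w_b'=4\wp'(b)w_b,\qquad w_b'''+4u_0w_b'+2u_0'w_b=4\wp(b)w_b',
\end{equation}
where the primes on $w_b$ denote $x$-derivatives. Translation of $x$ by $\gamma\in\Gamma$ multiplies $w_b$ by
\begin{equation}\label{mult}
M_\gamma(b)=e^{2(A\gamma+B\bar\gamma)b-2\gamma\zeta(b)}=e^{-2\gamma Z(b)+4iB\,\mathrm{Im}(\bar\gamma b)} .
\end{equation}
Assume $\Gamma_0\subset\Gamma$. Call $b$ \emph{resonant of order} $n\ge1$ if $w_b/Y^n$ is a $\Gamma_0$-periodic function of $x$ alone.

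\begin{lem}\label{L3}
Let $v$ be $Y^n$ times a $\Gamma_0$-elliptic function of $x$, with $n\geq1$. If $v_t+6(u_0v)_x+v_{xxx}=0$, then $v$ is a linear combination of the $w_b'$ with $b$ resonant of order $n$.
\end{lem}

\begin{proof}
Put $w=-(v_{xx}+6u_0v)/(n\omega)$. Then $w'=v$, the function $w/Y^n$ is $\Gamma_0$-elliptic, and
\begin{equation}\label{ode}
w'''+6u_0w'+n\omega w=0 .
\end{equation}
Set $t=0$. The equation $4\wp'(b)=-n\omega$ has three roots, counted with multiplicity. By (\ref{sq}), a root of multiplicity $m$ gives the solutions $\partial_b^jw_b$, $j<m$, of (\ref{ode}).

These three solutions are independent. Indeed, $\lambda=\wp(b)$ is a local coordinate at each root, and distinct roots have distinct $\lambda$. Suppose $\sum_bp_b(\partial_\lambda)w_b=0$, where $\deg p_b$ is less than the multiplicity of $b$. By the second equation in (\ref{sq}), $\sum_bp_b(\partial_\lambda)(\lambda w_b)$ is constant in $x$. It solves (\ref{ode}), so it is zero. By iteration, $\sum_bp_b(\partial_\lambda)(q(\lambda)w_b)=0$ for every polynomial $q$. Hermite interpolation now gives $p_b=0$.

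The span of the solutions belonging to one root is invariant under translation by $\Gamma_0$. The number $\partial_b\log M_\gamma=2(A+\wp(b))\gamma+2B\bar\gamma$ cannot vanish for two independent periods $\gamma$. So some translation acts on this span as a single Jordan block, with eigenvector $w_b$. Our $w$ is an eigenvector of all these translations, with eigenvalues $e^{n\kappa\gamma}$. It is therefore a combination of those $w_b$ for which $M_\gamma(b)=e^{n\kappa\gamma}$ on $\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Expand $u=\sum_nu_n(x)Y^n$ at $Y=0$. If the lowest $n$ were negative, the term $6uu_x$ would give $u_n'+n\kappa u_n=0$. No nonzero elliptic function satisfies this. So $n\geq0$, and $6u_0u_0'+u_0'''=0$.

Suppose $u_0$ is constant. By induction, each $u_n$ solves a linear equation with constant coefficients and a constant right side. So $u_n$ is entire, hence constant, and $u$ is a function of $Y$. This is excluded. Therefore $u_0=-2\wp(x)$ after a translation, with a lattice $\Gamma\supset\Gamma_0$.

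A point $b$ is resonant of order $n$ exactly when $4\wp'(b)=-n\omega$ and $M_\gamma(b)=e^{n\kappa\gamma}$ on $\Gamma_0$. By (\ref{mult}), the moduli in the last condition give $2Z(b)=-n\kappa$. The arguments then give
\[ 2\,\mathrm{Im}(\bar\gamma b)/\mathrm{area}(\C/\Gamma)\in\Z\qquad(\gamma\in\Gamma_0), \]
so $b$ is a torsion point. Conversely, a torsion point satisfying (\ref{res}) is resonant for $\Gamma_0=m\Gamma$, where $m$ is any multiple of its order.

By (\ref{res}), a resonant point is not a half-period, and its negative is not resonant. The resonant points, their negatives and the three half-periods are all zeros of $Z-(2\kappa/\omega)\wp'$. By Lemma \ref{L2} there are at most four resonant points.

Form (\ref{ell}) with all resonant points $b_j$, of orders $n_j$. The term of a set $S$ has the multipliers and the time dependence of $\prod_{j\in S}w_{b_j}$. So $\tau$ is a polynomial in $Y$ with $\Gamma_0$-elliptic coefficients, which also proves the converse statement. The $x$-derivative of the term $S=\{j\}$ is $-\varepsilon_j\sigma(2b_j)w_{b_j}$.

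Suppose the $\varepsilon_j$ with $n_j<n$ have been chosen so that this solution agrees with $u$ below order $Y^n$. The terms of order $Y^n$ then differ by a function $v$ as in Lemma \ref{L3}. We remove it by choosing the $\varepsilon_j$ with $n_j=n$. By induction the two solutions coincide.
\end{proof}

\noindent \textbf{One soliton.} Every torsion point with $Z(b)\wp'(b)\ne0$ gives a solution with $N=1$. Every field of elliptic functions is generated by $F$ and $F'$ for a suitable Jacobi function $F$. So these are two-phase solutions with $\gamma_1\ne0$, of the kind sought in \cite{CYM}.

\medskip\noindent \textbf{Two solitons.} Take the curve $y^2=X^3-2X^2+5X$, where $X=\wp+2/3$ and $y=\wp'/2$. By the addition theorem for $\zeta$, the values of $Z$ at the three points on a line of slope $m$ add up to $-m$.

The line $y=X+1$ meets the curve three times at $b_1=(1,2)$. So $b_1$ has order three and $Z(b_1)=-1/3$. The line $y=2X$ passes through $b_1$, the half-period $(0,0)$, and $b_2=(5,10)$. So $b_2$ has order six and $Z(b_2)=-5/3$. Since $\wp'(b_1)=4$ and $\wp'(b_2)=20$, condition (\ref{res}) holds with $n_1=1$, $n_2=5$, $\kappa=2/3$ and $\omega=-16$.

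\subsection{Solutions of the special ansatz}

\begin{cor}\label{C1}
Let $\gamma_1=\gamma_2=0$ and $\beta_1\beta_2\ne0$. The solutions of the form (\ref{ans}) that are not traveling waves are exactly
\begin{equation}\label{fam}
u=a_0+\frac{Q}{(\mu_1F'+\mu_2G')^2},
\end{equation}
where
\begin{align*}
Q={}&(\beta_1-\beta_2)(\mu_1^2\alpha_1-\mu_2^2\alpha_2)-4\mu_1\mu_2\beta_1\beta_2FG\\
&-(\beta_1+\beta_2)(\mu_1^2\beta_1F^2+\mu_2^2\beta_2G^2),
\end{align*}
subject to $\beta_1\ne\beta_2$ and
\begin{equation}\label{cond}
\begin{gathered}
\mu_1^2\alpha_1\beta_1=\mu_2^2\alpha_2\beta_2\ne0,\\
c_1=6a_0-5\beta_1-3\beta_2,\qquad c_2=6a_0-3\beta_1-5\beta_2 .
\end{gathered}
\end{equation}
\end{cor}

\begin{proof}
By Theorem \ref{T1}, $u$ is an $N$-soliton solution with $N\ge2$. Both $\tau$ and $D$ are Laurent polynomials in $e^{\sqrt{\beta_1}\xi}$ and $e^{\sqrt{\beta_2}\eta}$.

Let $q$ be an irreducible factor of $\tau$. If $q$ divided $q_x$, the quotient would be constant, and all terms of $q$ would have the same wave number. This is impossible in case (a). It is impossible in case (b) too, because $1$ is the only term of $\tau$ with wave number zero. So $u$ has a pole along $q=0$. Hence $q$ divides $D$, and $q$ is a simple factor of $\tau$ by (\ref{pole}). Thus $\tau$ divides $D$.

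The Newton polygon of $\tau$ is the sum of the pairwise non-parallel segments $[0,\theta_j]$. A lattice translate of it lies in the square with vertices $(\pm1,0)$, $(0,\pm1)$. The only lattice parallelogram in this square is the square itself. So $N=2$, we may take $\theta_{1,2}=\sqrt{\beta_1}\xi\pm\sqrt{\beta_2}\eta$, and $D$ is $\tau$ times a monomial. In particular $\mu_0=0$.

The product of the two exponential terms of $F'$ is $\alpha_1/4$, and for $G'$ it is $\alpha_2/4$. So $D$ has the form (\ref{Hir}) exactly when
\[ \frac{\mu_1^2\alpha_1}{\mu_2^2\alpha_2}=\frac{\beta_2}{\beta_1},\qquad c_1=6c+\beta_1+3\beta_2,\qquad c_2=6c+3\beta_1+\beta_2 . \]
Finally, we have $D_x=\mu_1\beta_1F+\mu_2\beta_2G$ and
\[ 2DD_{xx}=(\beta_1+\beta_2)D^2+(\beta_1-\beta_2)(\mu_1^2F'^2-\mu_2^2G'^2). \]
So $c+2\partial_x^2\log D$ equals (\ref{fam}) with $a_0=c+\beta_1+\beta_2$.
\end{proof}

\noindent The values $\beta_1/\beta_2=-7,-1,-1/3,-3$ give Case 1, Case 2, Set 1 and Set 2 of \cite{Pek}. For real constants with $\beta_1\beta_2<0$, the real members of the family are the one-complexitons of \cite{Ma} on a constant background.

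\section{Non-singular Complexitons and Their Asymptotic Behaviors}

Now let $c_1,c_2$ be real, and let $\Lambda$ be spanned by a real multiple of $\xi$ and an imaginary multiple of $\eta$. This is the complexiton case, with hyperbolic functions of $\xi$ and trigonometric functions of $\eta$.

\begin{thm}\label{T4}
In the complexiton case, a solution $u\in E_\Lambda$ contains at most three solitons. If it contains three and the background $c$ is real, the wave numbers are, up to sign, $y+iz$, $y-iz$ and $k_3$, where $y,z>0$ and
\[ {\rm (I)}\ \ k_3=my,\ \ 3z^2=(1-m^2)y^2,\quad\text{or}\quad {\rm (II)}\ \ k_3=imz,\ \ 3y^2=(1-m^2)z^2, \]
with $m$ rational and $0<m<1$. For every such $m$, both types give non-singular solutions of the coupled KdV equation (\ref{cKdV}).
\end{thm}

\begin{proof}
The wave numbers of $\Lambda$ have non-real ratios. By Theorem \ref{T2}, they contain no admissible set of four. For real $c$, the phase $y\xi+iz\eta$ satisfies the dispersion relation exactly when
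\[ y(y^2-3z^2+6c-c_1)=0,\qquad z(3y^2-z^2+6c-c_2)=0 . \]
Up to sign, the nonzero solutions include at most one real wave number, one imaginary wave number and one conjugate pair. The two members of the pair belong to $\Lambda$ together. So three solitons consist of the pair and one further wave number. Then $c_1=6c+y^2-3z^2$ and $c_2=6c+3y^2-z^2$, and we obtain (I) or (II).

Conversely, take (I) or (II) with these speeds. Put $X=e^{y\xi}$, and choose $\varepsilon_1=\varepsilon_2=iy/z$ and $\varepsilon_3=\varepsilon$ in (\ref{Hir}). Then $\tau=\tau_0+\varepsilon e^{\theta_3}\tau_1$, where
\begin{align*}
\tau_0&=1+X^2+\frac{2iy}{z}X\cos z\eta,\qquad A_\pm=\Big(\frac{y\pm iz-k_3}{y\pm iz+k_3}\Big)^2,\\
\tau_1&=1+A_+A_-X^2+\frac{iy}{z}X\big(A_+e^{iz\eta}+A_-e^{-iz\eta}\big).
\end{align*}
In type (I) we have $e^{\theta_3}=X^m$ and $A_-=\overline{A_+}$. So $\mathrm{Re}\,\tau>0$ for all real $x,t$ whenever $\varepsilon>0$. In type (II) we have $|e^{\theta_3}|=1$ and $|\tau_1|\le C(1+X^2)\le C|\tau_0|$ with a constant $C$. So $\tau\neq0$ whenever $|\varepsilon|<1/C$.
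\end{proof}

\noindent For instance, type (I) with $y=2$, $z=1$, $m=1/2$ and $c=0$ gives $\xi=x-t$, $\eta=x-11t$ and
\[ \tau=1+e^{4\xi}+4ie^{2\xi}\cos\eta+\varepsilon e^{\xi}\Big[1+\frac{e^{4\xi}}{25}+\frac{4i}{25}e^{2\xi}(3\cos\eta-4\sin\eta)\Big]. \]
For every $\varepsilon>0$, the real and imaginary parts of $2\partial_x^2\log\tau$ form a non-singular solution of (\ref{cKdV}).

In type (I), $U\to c$ and $V\to0$ exponentially as $\xi\to\pm\infty$, uniformly in $t$. The soliton travels together with the complexiton. At fixed $\xi$ the solution is periodic in $t$, with period $\pi/(z(y^2+z^2))$.

In type (II), the complexiton moves on a periodic wave. As $\xi\to\pm\infty$ the solution approaches $c+2\partial_x^2\log(1+\varepsilon_\pm e^{imz\eta})$, where $\varepsilon_-=\varepsilon$ and $\varepsilon_+=\varepsilon A_+A_-$.

\section{Conclusion}

Raising the degree of the ansatz in the double-sub equation method gives more solutions of the KdV equation, but only up to a fixed limit. With two exponentials of incommensurable wave numbers the limit is exactly four solitons, and in the complexiton case it is exactly three. With an elliptic function and an exponential it is at most four.

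Some questions remain open. In the elliptic case we have examples only up to $N=2$, so we do not know whether the bound four is sharp. We also do not know whether $(3^r-1)/2$ is sharp for $r\ge3$. We have not treated auxiliary functions that are rational in their phase, or two elliptic functions; the latter belong to the setting of \cite{KS}.

\end{document}
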